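\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Fc}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Wb}{\overline W}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\id}{\mathrm{id}}

\title{An integral cochain algebra for real weight filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
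We construct a filtered differential graded ring which computes the integral cohomology with compact supports of the real points of a real algebraic variety. Its elements are functions on flags of convex valuations, filtered by their degree as polynomials in signs. It is strictly functorial, takes closed inclusions to short exact sequences and satisfies a filtered K\"unneth formula. Modulo $2$, integration over semialgebraic chains is a filtered quasi-isomorphism to the cohomological weight complex of Limoges and Priziac. The weight of a class is therefore the least degree of a cocycle representing it.

This lifts the filtered cup and cap products from the localized category to cochains and chains. We also determine the optimal weight bound for every mod $2$ cohomology operation, in any number of variables.
\end{abstract}

\section{Introduction}

Deligne's weight filtration \cite{Del} has a real counterpart, which Totaro \cite{Tot} derived from the extension criterion of Guill\'en and Navarro Aznar \cite{GNA}. McCrory and Parusi\'nski \cite{MP} worked out the homological theory and realized it by a geometric filtration of semialgebraic chains. Limoges and Priziac \cite{LP} then constructed the cohomological weight complex, realized it by the linear dual of the geometric filtration, and proved that cross, cup and cap products respect weights. Their results have two restrictions. The coefficients are $\ZZ_2=\ZZ/2\ZZ$. Moreover the cup and cap products are obtained by inverting quasi-isomorphisms, so that they exist only in a localized category.

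The later work known to us also treats products up to quasi-isomorphism. Priziac \cite{Pr} added group actions, and Ruimy \cite{Ru} derived the mod $2$ weight complexes from Voevodsky motives. Homotopy-coherent weight filtrations of complex varieties are constructed in \cite{CC}, \cite{Ku} and \cite{HP}, and real motives are related to the mod $2$ Adams filtration in \cite{BHS} and \cite{Ta}. Abstract rectification can turn such constructions into strict algebras, but it does not describe their cochains or provide exact sequences of additivity.

\medskip
In this paper we remove both restrictions by an explicit construction. A $k$-flag in $X$ is a point of $X$ over a real closed field, together with a chain of $k+1$ convex subrings. Constructible functions on flags form a differential graded ring $A^*(X)$, over $\ZZ$ or $\ZZ_2$. Flags fall into finite families, the fans, which are affine spaces over $\ZZ_2$, and we filter cochains by their degree along fans. The definition involves no resolution, and functoriality, additivity and multiplicativity hold at the cochain level (proposition \ref{formal}).

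Our main result is that, modulo $2$, this degree filtration is the weight filtration: integration is a natural filtered quasi-isomorphism from $A^*(X;\ZZ_2)$ to the dual geometric filtration of \cite{LP} (theorem \ref{main}). The key step is a filtered Poincar\'e lemma (theorem \ref{poincare}). Over $\ZZ$, where purity is impossible, compact nonsingular varieties receive the $2$-adic filtration (theorem \ref{purity} and remark \ref{nopure}).

\medskip
We then turn to products. The cross product is a filtered quasi-isomorphism over both coefficient rings (theorem \ref{kunneth}), and our cup product lifts that of \cite{LP} (proposition \ref{cup}). The geometric chain complex of \cite{MP} is itself a filtered differential module over $A^*(X;\ZZ_2)$ (theorem \ref{cap}). Finally, we give the best possible weight bound for every mod $2$ cohomology operation (theorem \ref{operations}); the cup product is the simplest case.

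Several ideas are borrowed. Scheiderer \cite{Sch} computed the cohomology of spectral spaces from chains of specializations, a device which also underlies the ad\`eles of \cite{Be}. Here these chains are replaced by chains of valuations, which makes the complex additive. Testing constructible functions on fans goes back to Becker and Br\"ocker \cite{BB} and, in the Nash setting, to Bonnard \cite{Bo}. The use of Mikhalkin's theorem to reduce purity to one manifold in each dimension comes from \cite{MP}.

\section{Framework}

This section fixes our conventions and collects what we need about semialgebraic chains and ordered fields. The ring $\Lambda$ is $\ZZ$ or $\ZZ_2$. We write $[P]$ for $1$ if the condition $P$ holds and for $0$ otherwise.

\subsection{Filtered cochain complexes}

Our filtrations $W_q$, $q\in\ZZ$, are increasing. A \emph{filtered quasi-isomorphism} is a filtered morphism which is a quasi-isomorphism on each $W_q$. Tensor products are filtered by $\sum_{a+b=q}W_a\otimes W_b$.

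A complex of $\ZZ_2$-vector spaces with a finite filtration is \emph{pure} if $H^k(\gr_q)=0$ for $k\ne q$. Equivalently, $H^k(W_q)\to H^k$ is bijective for $k\le q$ and $H^k(W_q)=0$ for $k>q$. In this case $H^q(\gr_q)=H^q$ naturally. Tensor products of pure complexes are pure. A filtered morphism between pure complexes which is a quasi-isomorphism is a filtered quasi-isomorphism.

\subsection{Real algebraic varieties and semialgebraic chains}

A semialgebraic set $X\subset\PP^N(\RR)$ is an \emph{$\AS$-set} if every analytic arc $\gamma$ with $\gamma(t)\in X$ for $t<0$ satisfies $\gamma(t)\in X$ for small $t>0$. These sets are stable under boolean operations, products, and inverse or injective images by maps with $\AS$ graph. They include algebraic sets and compact Nash manifolds. In a connected compact Nash manifold, an $\AS$-subset or its complement has positive codimension. See \cite{KP}.

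A \emph{variety} is a reduced separated scheme of finite type over $\RR$, and we use the same letter for its set of real points. This set is a locally compact $\AS$-set, well defined up to homeomorphism with $\AS$ graph: map it to the product of the one-point compactifications of finitely many affine charts. The notation $H^*(X)$ stands for cohomology with compact supports.

Let $C_*(X)$ be the complex of semialgebraic chains with closed supports and $\ZZ_2$-coefficients, and $\Gc_\bullet$ its geometric filtration. Let $C^*(X)$ be the dual complex, and $\Gc^pC^k$ the annihilator of $\Gc_{p-1}C_k$. We use two facts.
\begin{itemize}
\item[(G1)] The $\Gc_pC_*$ are subcomplexes, with $\Gc_{-k-1}C_k=0$ and $\Gc_0C_k=C_k$. For a closed subvariety $Y$, the sequences $0\to\Gc_pC_*(Y)\to\Gc_pC_*(X)\to\Gc_pC_*(X\setminus Y)\to0$ are exact (\cite{MP}, Theorems 2.1 and 2.7).
\item[(G2)] The complex $C^*(X)$, filtered by $q\mapsto\Gc^{-q}$, represents the cohomological weight complex. It has the dual exact sequences, and it is pure when $X$ is compact and nonsingular (\cite{LP}, Lemma 4.2, Propositions 3.11 and 4.3).
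\end{itemize}

\subsection{Convex subrings and fans}

All fields contain $\RR$, and our reference is \cite{BCR}, Chapter 10. A convex subring $V$ of an ordered field is a valuation ring, whose maximal ideal we denote by $\mm(V)$. Its residue field is ordered, and is real closed if the field is. The smallest convex subring is the convex hull of $\RR$; it defines the \emph{natural valuation}. In an ordered algebraic extension, trace and convex hull are inverse bijections between convex subrings.

Let $K$ have finite transcendence degree, and let $O\supset\RR$ be a valuation ring of $K$ with residue field $\RR$ and value group $\Gamma$. We reserve the word \emph{fan} for the set $F$ of all orderings of $K$ which make such a ring $O$ convex. By the Baer--Krull theorem, $F$ is an affine space under $\operatorname{Hom}(\Gamma,\ZZ_2)$, of dimension at most $\operatorname{trdeg}K$. Its affine functions are the functions $[f<0]$, $f\in K^\times$. We call the functions $\sgn f$ \emph{signs}.

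Each ordering lies in exactly one fan, and all the members of a fan have the same convex subrings. Restriction to a subfield maps a fan affinely into a fan, and so does passage to the residue field of a convex subring.

\begin{lem}\label{finite}
If $K'/K$ is finite and a fan $F'$ of $K'$ restricts into the fan $F$ of $K$, then $\dim F'=\dim F$.
\end{lem}

\begin{proof}
The group $\Gamma'/\Gamma$ is finite, so multiplication by $2$ on it has kernel and cokernel of the same order. The snake lemma gives $|\Gamma'/2\Gamma'|=|\Gamma/2\Gamma|$.
\end{proof}

We write $K_\alpha$ for the real closure of $K$ at the ordering $\alpha$.

\begin{lem}\label{asfan}
Let $X\subset\RR^N$ be an $\AS$-set, $x\in K^N$ and $F$ a fan of $K$. The condition $x\in X(K_\alpha)$ does not depend on $\alpha\in F$.
\end{lem}

\begin{proof}
We may assume $K=\RR(x)$. Take a nonsingular projective model of $K$ on which $x$ is a morphism to $\PP^N$. The centre of $O$ is a real point; let $M$ be its connected component in the real locus. For every $\alpha\in F$, the generic point lies in $M(K_\alpha)$ and in no semialgebraic subset of positive codimension. Now the inverse image of $X$ in $M$, or its complement, has positive codimension.
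\end{proof}

\begin{definition}
Let $P_q(F;\ZZ_2)$ be the space of polynomial functions of degree at most $q$ on $F$ (it is zero for $q<0$). Let $P_q(F;\ZZ)$ be the group of functions $\varphi:F\to\ZZ$ such that $2^q\varphi$ is an integral combination of signs.
\end{definition}

\begin{lem}\label{poly}
\begin{enumerate}
\item The groups $P_q$ increase with $q$, are preserved by affine pullbacks, and satisfy $P_qP_r\subset P_{q+r}$. Signs lie in $P_0$, the functions $[f>0]$ in $P_1$, and all functions in $P_{\dim F}$.
\item Reduction modulo $2$ maps $P_q(F;\ZZ)$ into $P_q(F;\ZZ_2)$.
\item If $\rho:F'\to F$ is affine and $\dim F'=\dim F+1$, summation over the fibres of $\rho$ maps $P_q(F')$ into $P_{q-1}(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Point 1 is immediate; its last assertion follows by writing the indicator of a point as a product of $\dim F$ functions $[f>0]$.

Point 2 is clear for $q<0$. For $q\ge0$, the sum of a sign over an affine subspace of dimension $q+1$ is divisible by $2^{q+1}$. Hence an element of $P_q(F;\ZZ)$ has even sum over each such subspace, so its reduction has degree at most $q$.

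For point 3, let the image of $\rho$ have codimension $d$, so that the fibres have dimension $d+1$. Modulo $2$, summation lowers the degree by at least $d+1$, and extension by zero raises it by at most $d$. Over $\ZZ$, a sign sums to $0$ or to $2^{d+1}$ times a sign on the image, and $2^d$ times the indicator of the image is a sum of signs.
\end{proof}

\section{The complex of flag cochains}

We define the ring $A^*(X)$ for every locally compact semialgebraic set, and then its filtration when $X$ is an $\AS$-set. We take $X\subset\RR^N$ bounded; an unbounded set is first moved into a sphere by stereographic projection.

\subsection{Definition}

\begin{definition}
A \emph{$k$-flag} in $X$ is a datum $\xi=(x;V_0\subset\dots\subset V_k)$, where $V_k=R$ is a real closed field, the $V_i$ are convex subrings and $x\in X(R)$. It is \emph{degenerate} if two consecutive rings have the same trace on $\RR(x)$.

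A function on $k$-flags is \emph{constructible} if it is determined by the truth values of finitely many conditions
\begin{equation}\label{atoms}
f(x)>0,\qquad f(x)\in g(x)V_i,
\end{equation}
where $f$ and $g$ are real polynomials. The $\Lambda$-valued constructible functions form a ring $\Fc^k(X)$. Those which vanish on degenerate flags form the group $A^k(X)=A^k(X;\Lambda)$ of \emph{flag cochains}.
\end{definition}

\begin{lem}\label{semialg}
Allowing semialgebraic functions $f,g$ in \eqref{atoms} gives the same constructible functions.
\end{lem}

\begin{proof}
The polynomial conditions determine the ordered field $\RR(x)$ with the traces of the $V_i$. They therefore determine its real closure with the traces of the $V_i$, and so the truth value of each semialgebraic condition. Flags in $X$ are the models of a first-order theory. By the compactness theorem, finitely many polynomial conditions suffice.
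\end{proof}

Suppose $X$ compact. For $i<k$, the face $d_i\xi$ is obtained by omitting $V_i$. The face $d_k\xi$ is obtained by reducing $x,V_0,\dots,V_{k-1}$ modulo $\mm(V_{k-1})$; the reduced point lies in $X$ because $X$ is closed. The degeneracy $s_i$ repeats $V_i$.

These operations satisfy the simplicial identities and preserve constructibility. For $d_k$, denoting reduction by a bar, this follows from the equivalences
\begin{align*}
f(\bar x)>0&\iff f(x)>0\text{ and }1\in f(x)V_{k-1},\\
f(\bar x)\in g(\bar x)\bar V_i&\iff f(\bar x)=0\text{ or }\big(g(\bar x)\neq0\text{ and }f(x)\in g(x)V_i\big).
\end{align*}
Thus $\Fc^\bullet(X)$ is a cosimplicial commutative ring, and $A^*(X)$ is its normalized complex. It is a differential graded ring for
$$\delta\varphi(\xi)=\sum_i(-1)^i\varphi(d_i\xi),\qquad
(\psi\smile\varphi)(\xi)=\psi(\xi_{0,\dots,l})\,\varphi(\xi_{l,\dots,l+k}),$$
where $\psi\in A^l$, $\varphi\in A^k$ and the subscripts denote faces.

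For $X$ locally compact, extension by zero identifies $A^*(X)$ with the kernel of $A^*(\overline X)\to A^*(\overline X\setminus X)$, and this defines its differential and product. In other words, faces which leave $X$ contribute zero.

A nondegenerate $k$-flag gives a strictly increasing chain of $k+1$ valuation rings of $\RR(x)$. Hence its first vertex $x_0=x\bmod\mm(V_0)$ satisfies
\begin{equation}\label{trdeg}
\operatorname{trdeg}\RR(x_0)\le\operatorname{trdeg}\RR(x)-k\le\dim X-k.
\end{equation}
In particular $A^k(X)=0$ for $k>\dim X$.

\subsection{The degree filtration}

Let $X$ be a locally compact $\AS$-set. Take a fan $F$ of a field $K$, convex subrings $V_0\subset\dots\subset V_k=K$, and a point $x\in K^N$ which lies in $X$ for the orderings of $F$. Convex hulls in $K_\alpha$ give a flag $\xi_\alpha$ for each $\alpha\in F$. We call $(\xi_\alpha)_{\alpha\in F}$ a \emph{fan of flags}.

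\begin{definition}
A cochain $\varphi\in A^k(X;\Lambda)$ has \emph{degree at most $q$} if, for every fan of flags, the function $\alpha\mapsto\varphi(\xi_\alpha)$ belongs to $P_q(F;\Lambda)$. These cochains form the group $W_qA^k(X;\Lambda)$.
\end{definition}

Let $\Wb_qA^*(X;\ZZ_2)$ be the reduction of $W_qA^*(X;\ZZ)$. It is contained in $W_qA^*(X;\ZZ_2)$ by lemma \ref{poly}; we shall not need equality. Over $\ZZ$ we have $2\varphi\in W_q$ if and only if $\varphi\in W_{q+1}$. This gives exact sequences
\begin{equation}\label{mod2}
0\to W_{q+1}A^*(X;\ZZ)\xrightarrow{\,2\,}W_qA^*(X;\ZZ)\to\Wb_qA^*(X;\ZZ_2)\to0.
\end{equation}

\begin{prop}\label{formal}
The filtrations $W$ and $\Wb$ have the following properties.
\begin{enumerate}
\item The $W_qA^*(X)$ are subcomplexes, $W_q\smile W_r\subset W_{q+r}$, and $W_qA^*(X)=A^*(X)$ for $q\ge\dim X$.
\item A proper continuous map $h:X\to Y$ with $\AS$ graph induces, functorially, a morphism $h^*$ of filtered differential graded rings.
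\item For a closed $\AS$-subset $Y\subset X$, the sequences
$$0\to W_qA^*(X\setminus Y)\to W_qA^*(X)\to W_qA^*(Y)\to0$$
are exact.
\end{enumerate}
Without filtrations, points 2 and 3 hold for semialgebraic sets and maps.
\end{prop}

\begin{proof}
It suffices to treat $W$, since the arguments below pass to the reduction.

1. A face of a fan of flags is pulled back from a fan of flags by an affine map. By lemma \ref{asfan}, this face lies entirely inside or entirely outside $X$. So lemma \ref{poly} gives the first two assertions. It also gives the third, since every fan of flags is pulled back from one with $K=\RR(x)$.

2. Put $h^*\varphi(x;V_\bullet)=\varphi(h(x);V_\bullet)$, which is constructible by lemma \ref{semialg}. The graph of $h$ is closed in $X\times\overline Y$ and in $\overline X\times Y$. Hence a reduction $\bar x$ lies in $X$ if and only if the reduction of $h(x)$ lies in $Y$, and the latter is then $h(\bar x)$. So $h^*$ commutes with faces.

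Consider a fan of flags $(\xi_\alpha)_{\alpha\in F}$ in $X$. Choose $\alpha$, and put $y=h(x)$ and $K'=K(y)\subset K_\alpha$. Let $F'$ be the fan of the induced ordering of $K'$. By lemma \ref{asfan}, the point $(x,y)$ lies in the graph of $h$ for every ordering in $F'$. Such an ordering is therefore determined by its restriction to $K$. So the affine map $F'\to F$ is injective, and it is bijective by lemma \ref{finite}. It identifies the values of $h^*\varphi$ on $F$ with the values of $\varphi$ on a fan of flags in $Y$. Thus $h^*$ is filtered.

3. Reductions of points of $Y$ never lie in $X\setminus Y$, so both arrows are cochain maps. By lemma \ref{asfan}, extension by zero from $Y$ or from $X\setminus Y$ preserves the degree.
\end{proof}

Let $\widetilde X\to X$ be a map as in point 2 which is a homeomorphism over $X\setminus Y$, and let $\widetilde Y$ be the inverse image of $Y$. Points 2 and 3 give the exact sequences of acyclicity
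\begin{equation}\label{acyclic}
0\to W_qA^*(X)\to W_qA^*(\widetilde X)\oplus W_qA^*(Y)\to W_qA^*(\widetilde Y)\to0.
\end{equation}

\begin{rem}
On a compact curve, $A^0$ consists of the usual constructible functions, and $A^1$ of the finitely supported functions on half-branches. A mod $2$ cochain in $A^1$ has degree at most $0$ when it takes equal values on the two halves of each branch. For instance, the indicator of one branch at the node of a figure eight is a cocycle of degree $0$ which is nonzero on both loops.
\end{rem}

\section{A filtered Poincar\'e lemma}

In this section we compute the filtered complex of $X\times\RR$ from that of $X$. The formulas imitate integration along the fibre for differential forms with compact supports (\cite{BT}, \S4), the integral being replaced by a sum over cuts of the line.

\begin{thm}\label{poincare}
Let $X$ be a locally compact semialgebraic set. There are maps
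\begin{gather*}
\pi:A^{k+1}(X\times\RR)\to A^k(X),\qquad E:A^k(X)\to A^{k+1}(X\times\RR),\\
J:A^{k+1}(X\times\RR)\to A^k(X\times\RR),
\end{gather*}
compatible with reduction modulo $2$, such that
$$\pi\delta=-\delta\pi,\qquad E\delta=-\delta E,\qquad\pi E=\id,\qquad\id-E\pi=\delta J+J\delta.$$
If $X$ is an $\AS$-set, then $\pi(W_q)\subset W_{q-1}$, $E(W_q)\subset W_{q+1}$ and $J(W_q)\subset W_q$.
\end{thm}

\subsection{Cuts}

Fix a $k$-flag $\xi=(x;V_\bullet)$ with $V_k=R$, and put $\mm_i=\mm(V_i)$. For $0\le j\le k$, order $R(u)$ so that $u$ is larger than the elements of $\mm_j$ and smaller than the positive units of $V_j$.

For $\lambda\in R$, the element $\lambda u^m$ is infinitesimal over $\RR$ if $\lambda\in\mm_j$, or if $\lambda$ is a unit of $V_j$ and $m>0$. So a nonzero polynomial in $u$ has a \emph{dominant term}: the one of lowest degree among those whose coefficient has minimal $V_j$-valuation. Every nonzero element of $R(u)$ is thus of the form $\lambda u^m(1+o)$ with $o$ infinitesimal.

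In the real closure of $R(u)$, let $V'_i$ be the convex hull of $V_i$ for $i\le j$, and that of $V_{i-1}[1/u]$ for $j<i\le k+1$. Explicitly,
\begin{equation}\label{rules}
\lambda u^m\in V'_i\iff
\begin{cases}
\lambda\in\mm_j,\text{ or }(\lambda\in V_j,\ m>0),\text{ or }(\lambda\in V_i,\ m=0)&(i\le j),\\
\lambda\in V_{i-1}&(i>j).
\end{cases}
\end{equation}

A \emph{cut of level $j$} is a triple $\gamma=(a,b,e)\in R\times R^\times\times\{\pm1\}$. We attach to it an element, a $(k+1)$-flag in $X\times\RR$ and a sign:
$$t_\gamma=a+bu^e,\qquad\eta_\gamma=\big((x,t_\gamma);V'_\bullet\big),\qquad\varepsilon(\gamma)=(-1)^je\,\sgn b.$$
Put $G=b\,\mm_j$ if $e=1$ and $G=bV_j$ if $e=-1$. Then $t_\gamma$ realizes the Dedekind cut of $R$ at the right end of $a+G$ if $b>0$, and at its left end if $b<0$. At level $k$ these are the cuts $a^\pm$ and $\pm\infty$.

We identify two triples of level $j$ which give the same Dedekind cut. The group $G$ consists of the translations preserving this cut, $R/G$ is divisible, and $\mm_j$ is not a nonzero principal ideal. So the identification means that $e=e'$, that $b/b'$ is a positive unit of $V_j$, and that $a-a'\in G$. It amounts to replacing $u$ by $\lambda u(1+o)$ with $\lambda$ a positive unit of $V_j$, so it preserves $\eta_\gamma$ and $\varepsilon(\gamma)$. If the $V_i$ are distinct, the Dedekind cut also determines the level, since $V_j=\{\lambda:\lambda G\subset G\}$.

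\begin{lem}\label{classify}
Let $((x,t);V'_0,\dots,V'_{k+1})$ be a flag over an extension of $R$, whose rings have traces $V_0,\dots,V_j,V_j,\dots,V_k$ on $R$. Suppose that
$$f(t)/g(t)\in\mm(V'_j)\setminus\mm(V'_{j+1})$$
for some $f,g\in R[T]$. Then the restriction of this flag to the real closure of $R(t)$ is $\eta_\gamma$, for a unique cut $\gamma$ of level $j$.

Moreover, one can take for $a$ the real part of a root of $fg$, and $b=\pm|f_l/g_m|^{1/(m-l)}$, where $l\ne m$ and $f_l,g_m$ are nonzero Taylor coefficients of $f,g$ at $a$.
\end{lem}

\begin{proof}
Let $v$ be the valuation of $V'_j$. No element of $R$ lies in $\mm(V'_j)\setminus\mm(V'_{j+1})$, so $v(f(t)/g(t))\notin v(R^\times)$. The irreducible factors of $f$ and $g$ are of the form $T-a$ or $(T-a)^2+a'^2$. By convexity, the latter has value $2\min(v(t-a),v(a'))$ at $t$. Hence $v(t-a)\notin v(R^\times)$ for one of these elements $a$.

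As $v(R^\times)$ is divisible, the nonzero terms of a Taylor expansion at $a$ have distinct values. So $f(t)/g(t)$ has the same value as $(f_l/g_m)(t-a)^{l-m}$ for some $l,m$, and necessarily $l\ne m$. Choose $b$ as in the statement, with the sign of $t-a$. Put $e=\sgn(l-m)$ and $u=((t-a)/b)^e$. Then $u>0$ and $u\in\mm(V'_j)\setminus\mm(V'_{j+1})$. This forces both the ordering of $R(u)$ and the rules \eqref{rules}. The cut is unique because $t$ determines a Dedekind cut.
\end{proof}

\subsection{Integration along the line}

For $t\in R$, write $(\xi,t)$ for the flag $((x,t);V_\bullet)$, and $\gamma<t$ for $t_\gamma<t$. For $\varphi\in A^{k+1}(X\times\RR)$ and $\chi\in A^{k-1}(X)$, set
\begin{gather*}
\pi\varphi(\xi)=\sum_\gamma\varepsilon(\gamma)\varphi(\eta_\gamma),\qquad
J\varphi(\xi,t)=\sum_{\gamma<t}\varepsilon(\gamma)\varphi(\eta_\gamma),\\
E\chi(\xi,t)=(-1)^k\chi(d_k\xi)\,[t>V_{k-1}].
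\end{gather*}
The sums run over the cuts of all levels.

\begin{lem}
The sums are finite, and $\pi\varphi$, $J\varphi$ and $E\chi$ are flag cochains.
\end{lem}

\begin{proof}
This is clear for $E\chi$. Suppose that $\varphi(\eta_\gamma)\ne0$, with $\gamma$ of level $j$. Replacing $V'_j$ by $V'_{j+1}$ gives a degenerate flag, so it changes the truth value of one of the finitely many conditions \eqref{atoms} defining $\varphi$. Lemma \ref{classify} applies to the two polynomials of this condition. It places $\gamma$ in a finite list of triples which are semialgebraic functions of $x$.

For triples in this list, consider the equality of two cuts, the relation $\gamma<t$ and the value $\varphi(\eta_\gamma)$. By \eqref{rules} and the description of dominant terms, all three are decided by finitely many conditions \eqref{atoms} on semialgebraic functions of $(x,t)$. So $\pi\varphi$ and $J\varphi$ are constructible, by lemma \ref{semialg}. Finally, if two consecutive $V_i$ are equal, then so are two consecutive $V'_i$, and every term vanishes.
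\end{proof}

\begin{lem}\label{jumps}
Suppose that the $V_i$ are distinct, and let $\psi\in A^k(X\times\RR)$. The function $s\mapsto\psi(\xi,s)$ on $R$, extended by zero beyond $\pm\infty$, is a step function with finitely many jumps, all located at cuts. Its jump, from left to right, at a cut $\gamma=(a,b,e)$ of level $j$ is
$$e\,\sgn b\,\big(\psi(d_j\eta_\gamma)-\psi(d_{j+1}\eta_\gamma)\big).$$
\end{lem}

\begin{proof}
A condition $f(s)>0$ changes only at cuts of level $k$. Since $|f/g|$ is piecewise continuous and monotone, a condition $f(s)\in g(s)V_i$ defines a finite union of convex sets. Let $t$ realize an endpoint of one of them, other than a cut of level $k$. Then $u=|g(t)/f(t)|$ realizes the right end of $\mm_i$, and $t$ lies in the real closure of $R(u)$. By lemma \ref{classify}, this endpoint is a cut of level $i$.

To compute the jump at $\gamma$, substitute $s=a+br^e$, with $r\in R$, in the finitely many conditions defining $\psi$. When $r>0$ is close enough to the Dedekind cut of $u$, each polynomial involved equals its dominant term times a factor between $1/2$ and $2$.

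If $r$ is a small enough positive unit of $V_j$, the monomials $\lambda r^m$ involved obey \eqref{rules} with the ring $V'_j$ omitted. Here we use $V_{j-1}\neq V_j$ when $j>0$. Thus $\psi(\xi,s)=\psi(d_j\eta_\gamma)$.

If $j<k$ and $r$ is large enough in $\mm_j$, then $r$ is a unit of $V_{j+1}$, and these monomials obey \eqref{rules} with $V'_{j+1}$ omitted. Thus $\psi(\xi,s)=\psi(d_{j+1}\eta_\gamma)$. If $j=k$, the face $d_{k+1}$ sets $u=0$. It gives $\psi(\xi,a)$ for $e=1$ and $0$ for $e=-1$, which is again the value on the other side of the cut.

It remains to note that $s$ moves in the direction $e\,\sgn b$ as $r$ increases.
\end{proof}

\begin{proof}[Proof of theorem \ref{poincare}]
\emph{The identities.} Every flag extends to one whose rings are distinct, so we may evaluate on such flags. For $\psi\in A^k(X\times\RR)$, expand
$$J\delta\psi(\xi,t)=\sum_{\gamma<t}\sum_{i=0}^{k+1}(-1)^i\varepsilon(\gamma)\psi(d_i\eta_\gamma),$$
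and let $j$ denote the level of $\gamma$. By lemma \ref{jumps}, the terms $i=j,j+1$ add up to the sum of the jumps to the left of $t$, which is $\psi(\xi,t)$.

For $i<j$, the face $d_i\eta_\gamma$ is the flag of the same triple over $d_i\xi$, at level $j-1$. For $j+1<i\le k$, it is the flag of the same triple over $d_{i-1}\xi$, at level $j$. These terms add up to
$$-\sum_{i<k}(-1)^iJ\psi(d_i\xi,t).$$

There remain the terms with $i=k+1$ and $j<k$. Put $\bar R=V_{k-1}/\mm_{k-1}$. Unless $a\in V_{k-1}$ and $b\in V_{k-1}^\times$, the element $t_\gamma$ either lies outside $V'_k$ or has its residue in $\bar R$. The face then leaves $X\times\RR$ or is degenerate, and contributes zero. The other cuts correspond bijectively, by reduction, to the cuts $\bar\gamma$ of level $j$ over $d_k\xi$, and $d_{k+1}\eta_\gamma=\eta_{\bar\gamma}$. For these cuts, the condition $\gamma<t$ is equivalent to $\bar\gamma<\bar t$ if $t\in V_{k-1}$. It never holds if $t<V_{k-1}$, and always holds if $t>V_{k-1}$. So the remaining terms add up to
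$$-(-1)^kJ\psi(d_k(\xi,t))-E\pi\psi(\xi,t).$$

We have proved $J\delta=\id-\delta J-E\pi$. The same computation over all cuts gives $\pi\delta=-\delta\pi$, since all the jumps add up to zero.

In the sum $\pi E\chi(\xi)$, the cuts of level $j<k$ evaluate $\chi$ on degenerate flags. At level $k$ only $+\infty$ contributes, with $\varepsilon=(-1)^{k+1}$. Hence $\pi E\chi=\chi$. Finally, let $\chi_\infty$ be the cochain on $X\times(-\infty,+\infty]$ equal to $\chi$ on $X\times\{+\infty\}$ and to zero elsewhere. Then
\begin{equation}\label{connecting}
\delta(\chi_\infty)=(\delta\chi)_\infty+E\chi,
\end{equation}
and $\delta^2=0$ gives $E\delta=-\delta E$.

\medskip
\emph{The degrees.} On a fan, $[t>V_{k-1}]$ is either zero or $[t>0]$. This settles the case of $E$.

Let $(\xi_\alpha)_{\alpha\in F}$ be a fan of flags over a field $K$, and fix $j$. Consider the pairs $(\alpha,\gamma)$, where $\gamma$ is a cut of level $j$ over $\xi_\alpha$. Restrict $\eta_\gamma$ to $K(T)$, where $T=t_\gamma$. By lemma \ref{classify}, this identifies the pairs with the orderings of $K(T)$ above $F$, equipped with convex subrings $V'_\bullet$ which have the prescribed traces on $K$ and satisfy $V'_j\ne V'_{j+1}$. This description is unchanged when the ordering moves in its fan. So the pairs are partitioned into fans of flags, each with an affine map $\rho:F'\to F$.

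We claim that $\dim F'=\dim F+1$. Choose a member $(\alpha,\gamma)$ of $F'$ and put $L=K(a,b)\subset K_\alpha$. The natural value group of $L(u)$ is the direct sum of that of $L$ and $\ZZ$. The extensions $L/K$ and $L(u)/K(T)$ are finite, so lemma \ref{finite} proves the claim.

Next, $\varepsilon$ is a sign on $F'$. Choose $f\in K(T)$ in $\mm(V'_j)\setminus\mm(V'_{j+1})$. For each member of $F'$, the rules \eqref{rules} give $f=\lambda u^m(1+o)$ with $m>0$. Comparing dominant terms, $(u/f)\,df/du$ differs from $m$ by an infinitesimal. Since $dT/du=ebu^{e-1}$, we get
$$\varepsilon(\gamma)=(-1)^j\sgn\Big(\frac1f\frac{df}{dT}\Big).$$

Thus the restriction of $\pi\varphi$ to $F$ is a finite sum of fibre sums of functions $\varepsilon\varphi$ along such maps $\rho$. If $\varphi\in W_q$, it lies in $P_{q-1}$ by lemma \ref{poly}. For $J\varphi$ we have $t\in K$, and the extra factor $[T<t]$ raises the degree by at most one.
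\end{proof}

\section{Realization of the cohomological weight complex}

We first identify the cohomology of $A^*(X)$. We then compute its filtration on compact Nash manifolds, and compare it with the dual geometric filtration.

\subsection{Cohomology}

\begin{prop}\label{coho}
For compact $X$, a natural zigzag of quasi-isomorphisms of cosimplicial commutative rings connects $\Fc^\bullet(X)$ to the singular cochains of $X$. Consequently, for every locally compact semialgebraic set, $H^*(A^*(X;\Lambda))=H^*(X;\Lambda)$, compatibly with products and connecting homomorphisms.
\end{prop}

\begin{proof}
By \eqref{connecting}, the connecting map of $X\times\{+\infty\}\subset X\times(-\infty,+\infty]$ is induced by $E$, so it is bijective. Hence $A^*(X\times(0,1])$ is acyclic. It follows that the cohomology of $A^*$ is invariant under semialgebraic homotopies of compact sets. Also $A^*(\mathrm{pt})=\Lambda$.

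Let $N(X)$ be the nerve of the category of continuous semialgebraic singular simplices of $X$. The last vertex map from $N(X)$ to the singular set is a homology equivalence, since semialgebraic simplices compute singular homology (see \cite{HLTV}). Consider the bicosimplicial ring
$$D^{l,k}(X)=\prod_{\Delta^{n_0}\to\dots\to\Delta^{n_l}\to X}\Fc^k(\Delta^{n_0}).$$
Pullbacks and constant functions give morphisms
$$\Fc^\bullet(X)\longrightarrow\operatorname{diag}D(X)\longleftarrow\Lambda^{N_\bullet(X)}.$$
The second is a quasi-isomorphism because each $\Fc^\bullet(\Delta^n)$ has cohomology $\Lambda$. All these functors take closed inclusions to surjections. So the first morphism induces a morphism between cohomology theories on compact semialgebraic pairs, both of which are invariant under homotopies and relative homeomorphisms. It is bijective for a point, hence for every pair, by triangulation. For noncompact $X$, use the one-point compactification.
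\end{proof}

\subsection{Compact Nash manifolds}

\begin{thm}\label{purity}
Let $M$ be a compact Nash manifold. Then $A^*(M;\ZZ_2)$ is pure for both $W$ and $\Wb$. The filtration induced on integral cohomology is
$$W_qH^k(M;\ZZ)=2^{\max(k-q,0)}H^k(M;\ZZ).$$
\end{thm}

We use Mikhalkin's theorem \cite{Mi}, in the Nash form established in \cite{MP}: two connected compact Nash manifolds of the same dimension are joined by a finite sequence of Nash diffeomorphisms, blow-ups and blow-downs, whose centres are compact Nash submanifolds of smaller dimension.

\begin{proof}
We argue by induction on $n=\dim M$, for either filtration modulo $2$. We may assume $M$ connected. By theorem \ref{poincare}, $\gr A^*(\RR^n)$ has cohomology only in $H^n(\gr_n)$. By additivity, the sphere $S^n$ is pure.

By Mikhalkin's theorem, it now suffices to show that a blow-up $\widetilde M\to M$ preserves purity in both directions. The centre $C$ and the exceptional divisor $\widetilde C$ are pure by induction. Consider the long exact sequence of $\gr_q$ of \eqref{acyclic}. It shows that if $M$ is pure then so is $\widetilde M$. If $\widetilde M$ is pure, the only possible obstruction to the purity of $M$ is
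$$H^{q+1}(\gr_qA^*(M))=\operatorname{coker}\big(H^q(\widetilde M)\oplus H^q(C)\to H^q(\widetilde C)\big).$$
This cokernel embeds in the kernel of $H^{q+1}(M)\to H^{q+1}(\widetilde M)$. The kernel is zero by Poincar\'e duality, since the blow-up has degree one modulo $2$.

Over $\ZZ$, put $Q_q=A^*(M)/W_q$. By \eqref{mod2}, there are exact sequences
$$0\to Q_{q+1}\to Q_q\to A^*(M;\ZZ_2)/\Wb_q\to0.$$
We have $Q_n=0$, so descending induction gives $H^k(Q_q)=0$ for $k\le q$. Hence $W_qH^k=H^k$ for $k\le q$. For $k>q$ we have $H^k(\Wb_q)=0$, and \eqref{mod2} gives $W_qH^k=2W_{q+1}H^k$.
\end{proof}

\begin{rem}\label{nopure}
No additive filtration of integral cochains can satisfy $H^k(\gr_q)=0$ for $k\neq q$ on all compact nonsingular varieties. Otherwise $H^2(\gr_1)$ would vanish for $\RR^2$, and $H^1(\PP^2(\RR);\ZZ)=0$ would surject onto $H^1(\PP^1(\RR);\ZZ)=\ZZ$.
\end{rem}

\subsection{Integration over semialgebraic chains}

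Let $X$ be a variety, $\varphi\in A^k(X;\ZZ_2)$ and $c\in C_k(X)$. Choose closed semialgebraic sets $S\supset T$, with $\dim S\le k$ and $\dim T<k$, which carry $c$ and $\partial c$ respectively. By \eqref{trdeg}, the restriction of $\varphi$ is a cocycle in $A^k(S)=A^k(S\setminus T)$. Let $\langle\varphi,c\rangle$ be the value of its class on the Borel--Moore class of $c$ in $S\setminus T$.

By proposition \ref{coho}, this number does not change when $S$ and $T$ are enlarged. It is therefore bilinear, and it is natural for proper maps and open inclusions. For $\psi\in A^{k-1}(X)$, the cochain $\delta\psi|_S$ represents the image of $\psi|_T$ under the connecting homomorphism. So $\langle\delta\psi,c\rangle=\langle\psi,\partial c\rangle$. We obtain a natural cochain map
$$I:A^*(X;\ZZ_2)\to C^*(X),\qquad\varphi\mapsto\langle\varphi,\cdot\,\rangle.$$
It induces the usual duality between $H^*(X)$ and Borel--Moore homology, so it is a quasi-isomorphism.

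\begin{thm}\label{main}
For every variety $X$ and every $q$, integration maps $W_q$ into $\Gc^{-q}$, and the maps
$$\Wb_qA^*(X;\ZZ_2)\hookrightarrow W_qA^*(X;\ZZ_2)\xrightarrow{\ I\ }\Gc^{-q}C^*(X)$$
are quasi-isomorphisms. Thus the mod $2$ degree filtration and the reduction of the integral one both realize the cohomological weight complex.
\end{thm}

\begin{cor}
A class in $H^k(X;\ZZ_2)$ lies in the step $\mathcal W^{-q}H^k(X)$ of the weight filtration of \cite{LP} if and only if it is represented by a flag cocycle which is a polynomial of degree at most $q$ on every fan.
\end{cor}

\begin{proof}[Proof of theorem \ref{main}]
We show by induction on $k$ that $\langle\varphi,c\rangle=0$ for $\varphi\in W_qA^k(X)$ and $c\in\Gc_{-q-1}C_k(X)$. If $k\le q$, then $c=0$ by (G1). Let $k>q$, and replace $X$ by the Zariski closure of the support of $c$. By (G1) and proposition \ref{formal}, adding or removing a subvariety of dimension less than $k$ changes neither the filtered groups $C_k$ and $A^k$ nor their pairing. So we may assume that $X$ is nonsingular and projective of dimension $k$. Then $\varphi$ is a cocycle. By theorem \ref{purity}, $\varphi=\delta\psi$ with $\psi\in W_q$. Hence $\langle\varphi,c\rangle=\langle\psi,\partial c\rangle=0$ by induction.

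For a nonsingular projective variety, the three filtered complexes are pure, by theorem \ref{purity} and (G2). The theorem follows in this case.

In general, argue by induction on the dimension of the scheme $X$. A dense open subvariety $U$ of $X$ is also dense and open in a nonsingular projective variety $M$. Both maps are compatible with the exact sequences of additivity. The five lemma transfers the result from $M$ to $U$, and then from $U$ to $X$.
\end{proof}

\section{Degree filtration and products}

We now treat the cross, cup and cap products at the level of cochains and chains, and then arbitrary cohomology operations.

\subsection{Cross product and cup product}

For $\varphi\in A^*(X)$ and $\psi\in A^*(Y)$, put $\varphi\times\psi=\mathrm{pr}_1^*\varphi\smile\mathrm{pr}_2^*\psi$, computed on $\overline X\times\overline Y$. This cochain vanishes outside $X\times Y$. Degrees add, by the proof of point 1 of proposition \ref{formal}.

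\begin{thm}\label{kunneth}
For any varieties $X$ and $Y$, and for $\Lambda=\ZZ$ or $\ZZ_2$, the cross product
$$A^*(X;\Lambda)\otimes A^*(Y;\Lambda)\to A^*(X\times Y;\Lambda)$$
is a filtered quasi-isomorphism.
\end{thm}

\begin{proof}
The complexes are flat over $\Lambda$, so the map is a quasi-isomorphism by proposition \ref{coho} and the K\"unneth theorem.

Work first modulo $2$, with either $W$ or $\Wb$. Both sides are pure when $X$ and $Y$ are nonsingular and projective, and both are additive in each variable. The induction which ends the proof of theorem \ref{main}, applied to $X$ and then to $Y$, gives the result.

Over $\ZZ$, let $T_q$ be the filtration of the tensor product. Choose a basis of $A^*(X;\ZZ_2)$ adapted to $\Wb$, and lift it to elements $e_i\in W_{a_i}$, where $a_i$ is the exact filtration index of the basis vector. Choose $f_j\in W_{b_j}$ for $Y$ in the same way. By \eqref{mod2}, $T_q/2T_{q+1}$ is a $\ZZ_2$-vector space spanned by the $e_i\otimes f_j$ with $a_i+b_j\le q$. Their reductions are independent, so $T_q/2T_{q+1}=(\Wb\otimes\Wb)_q$.

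The theorem holds for large $q$. It follows for all $q$ by descending induction, using \eqref{mod2}, the case of $\Wb$ and the five lemma.
\end{proof}

From now on the coefficients are $\ZZ_2$.

\begin{prop}\label{cup}
In the category localized at filtered quasi-isomorphisms, $I$ identifies the product of $A^*(X)$ with the cup product of \cite{LP}.
\end{prop}

\begin{proof}
We have $\langle\varphi\times\psi,c\times c'\rangle=\langle\varphi,c\rangle\langle\psi,c'\rangle$. When the dimensions match, this follows from proposition \ref{coho}. Otherwise one of the two cochains vanishes on the support of the corresponding chain, and both sides are zero.

In the notation of \cite{LP}, paragraph 5.3, this identity reads $u^\vee\circ I\circ\times=w\circ(I\otimes I)$. The cup product there is $\Delta^*\circ(u^\vee)^{-1}\circ w$, where $\Delta$ is the diagonal, and ours is $\Delta^*\circ\times$.
\end{proof}

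\subsection{Cap product}

\begin{thm}\label{cap}
Let $X$ be a variety, $\varphi\in A^k(X)$ and $c\in C_m(X)$. There is a unique semialgebraic chain $\varphi\frown c\in C_{m-k}(X)$ such that
$$\langle\psi,\varphi\frown c\rangle=\langle\psi\smile\varphi,c\rangle\qquad\text{for all }\psi\in A^{m-k}(X).$$
This makes $C_*(X)$ a differential module over $A^*(X)$, with $W_q\frown\Gc_p\subset\Gc_{p+q}$. For proper morphisms $h$, we have $h_*(h^*\varphi\frown c)=\varphi\frown h_*c$.
\end{thm}

\begin{proof}
We first show that $\Gc_{-q-1}C_l(X)$ is exactly the annihilator of $W_qA^l(X)$. One inclusion is part of theorem \ref{main}. Let $c$ belong to the annihilator. By additivity, we may assume that $\dim X=l$ and that $c$ is a cycle. By theorem \ref{main}, $H^l(W_qA^*)$ is the dual of $H_l(C_*/\Gc_{-q-1})$, so the class of $c$ in the latter group is zero. There are no $(l+1)$-chains, hence $c\in\Gc_{-q-1}$.

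Taking $q$ large shows that cochains separate chains. This gives uniqueness. Once existence is known, all the other assertions follow by duality from proposition \ref{formal}.

For existence, let $S$ be a closed semialgebraic set of dimension at most $d$, and let $\chi\in A^i(X)$. By \eqref{trdeg}, the first vertex of each flag in $S$ on which $\chi\neq0$ lies in a real algebraic set of dimension at most $d-i$. By the compactness theorem, one such set serves for all these flags. Call $Z(\chi,S)$ its intersection with $X$. Then $(\psi\smile\chi)|_S$ depends only on the restriction of $\psi$ to $Z(\chi,S)$.

Let $S$ and $T$ be the supports of $c$ and $\partial c$. Put $l=m-k$ and
$$Z'=Z(\delta\varphi,S)\cup Z(\varphi,T),\qquad Z=Z(\varphi,S)\cup Z',$$
so that $\dim Z\le l$ and $\dim Z'<l$. The linear form $\psi\mapsto\langle\psi\smile\varphi,c\rangle$ factors through $A^l(Z)=A^l(Z\setminus Z')$. For $\chi\in A^{l-1}(Z\setminus Z')$, extended by zero, we have
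$$\langle\delta\chi\smile\varphi,c\rangle=\langle\chi\smile\varphi,\partial c\rangle+\langle\chi\smile\delta\varphi,c\rangle=0.$$
So the form descends to $H^l(Z\setminus Z')$. It is therefore given by a Borel--Moore $l$-cycle of $Z\setminus Z'$, whose closure is the required chain.
\end{proof}

\subsection{Optimal weights of cohomology operations}

Fix integers $n_s\ge1$ and $0\le q_s\le n_s$, for $1\le s\le r$. A sequence $\mathbf i=(i_1,\dots,i_l)$ of positive integers is \emph{admissible} if $i_t\ge2i_{t+1}$ for all $t<l$. Its \emph{excess} is $i_1-i_2-\dots-i_l$. By Serre's theorem \cite{Se}, every cohomology operation
$$\theta:H^{n_1}\times\dots\times H^{n_r}\to H^m$$
is uniquely a sum of products of distinct factors $\Sq^{\mathbf i}a_s$, where $\mathbf i$ is admissible of excess at most $n_s$. Define
$$w_q(\emptyset)=q,\qquad w_q(i_1,\mathbf i')=w_q(\mathbf i')+\min\big(i_1,w_q(\mathbf i')\big).$$
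Give the factor $\Sq^{\mathbf i}a_s$ the weight $w_{q_s}(\mathbf i)$, and a product the sum of the weights of its factors. For $\theta\ne0$, let $w(\theta)$ be the largest weight of a product occurring in $\theta$.

\begin{thm}\label{operations}
For every compact variety $X$ and all classes $a_s\in W_{q_s}H^{n_s}(X)$,
$$\theta(a_1,\dots,a_r)\in W_{w(\theta)}H^m(X).$$
For every $\theta\neq0$, there are a projective variety and such classes for which $\theta(a_1,\dots,a_r)\notin W_{w(\theta)-1}H^m(X)$.
\end{thm}

Upper bounds of this kind for a single square are familiar from spectral sequences; see \cite{Si} and, for complex weights, \cite{CC}. The point of the theorem is that real varieties satisfy no better bound, for any operation.

\begin{proof}
\emph{The bound.} Since products add weights, it suffices to prove
$$\Sq^iW_qH^n\subset W_{2q}\cap W_{q+i}.$$
Let $\varphi\in W_qA^n$ be a cocycle. By proposition \ref{coho}, its $i$-th square is represented by $\varphi\smile_{n-i}\varphi$. This is a sum of products of two values of $\varphi$ on faces, so it has degree at most $2q$.

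By \cite{LP}, Lemma 3.12 and Proposition 3.13, $W_qH^n$ is the kernel of restriction to the $(n-q-1)$-skeleton of the realization of a cubical hyperresolution of $X$. Since $\Sq^i$ commutes with this restriction, it maps $W_qH^n$ into $W_{q+i}H^{n+i}$.

\medskip
\emph{Test varieties.} Let $N\ge m$, and let $L$ be a triangulation of $\PP^N(\RR)$ with vertex set $\Sigma$. Let $Y\subset\PP(\RR^\Sigma)$ be the union of the coordinate subspaces indexed by the simplices of $L$. The supports of the vertices of a flag in $Y$ form a chain of simplices, and this chain is constant on fans. So the cochains on the barycentric subdivision of $L$ map multiplicatively into $W_0A^*(Y)$.

Barycentric coordinates embed $|L|$ in $Y$. The composite map to $A^*(|L|)$ is a quasi-isomorphism, by Mayer--Vietoris and the case of a simplex. Hence $Y$ carries a class $z\in W_0H^1$ with $z^N\ne0$. On the other hand, the $i$-th power of the generator of $H^1(\PP^N(\RR))$ has weight exactly $i$, for $i\le N$.

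Take products of copies of $Y$ and $\PP^N$, and apply theorem \ref{kunneth}. In cohomological degrees at most $N$, we obtain a polynomial algebra on any number of classes in $H^1$, each of weight $0$ or $1$ as we choose. The weight of a polynomial is exactly its degree in the variables of weight $1$.

\medskip
\emph{One factor.} Let $a=z_1\cdots z_n$, where $z_1,\dots,z_q$ have weight $1$ and the other variables have weight $0$. For admissible $\mathbf i$ of excess at most $n$, define an exponent vector $\mu(\mathbf i)$ as follows. Put $\mu(\emptyset)=(1,\dots,1)$, and obtain $\mu(i_1,\mathbf i')$ by doubling the initial segment of $\mu(\mathbf i')$ whose sum is $i_1$.

By induction, the entries of $\mu(\mathbf i')$ are nonincreasing powers of $2$, and those larger than $1$ add up to $2i_2\le i_1$ (with $i_2=0$ if $\mathbf i'$ is empty). Together with the bound on the excess, this shows that the segment exists and contains all the entries larger than $1$. It also shows that $\mu$ is injective.

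On a monomial whose exponents are powers of $2$, the square $\Sq^i$ doubles a set of exponents of sum $i$, in all possible ways. It follows by induction that $z^{\mu(\mathbf i)}$ is the lexicographically largest monomial of $\Sq^{\mathbf i}a$. By the same induction, its first $q$ exponents add up to $w_q(\mathbf i)$. Hence the components $T_{\mathbf i}$ of weight $w_q(\mathbf i)$ of the classes $\Sq^{\mathbf i}a$ have distinct leading monomials, and are linearly independent.

\medskip
\emph{The general case.} Among the products of weight $w(\theta)$ in $\theta$, let $d$ be the largest number of factors. Take $a_s=a_s^{(1)}+\dots+a_s^{(d)}$, where the $a_s^{(t)}$ are monomials as above, in disjoint sets of variables. Call the variables with upper index $t$ the $t$-th group.

In the component of weight $w(\theta)$ of $\theta(a_1,\dots,a_r)$, keep the monomials which involve all $d$ groups. They come only from the products with $d$ factors. Each such product contributes
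$$\sum T^{(1)}_{s_1,\mathbf i_1}\cdots T^{(d)}_{s_d,\mathbf i_d},$$
summed over the orderings of its set of factors. The $T_{s,\mathbf i}$ are independent and the factors are distinct, so these sums are linearly independent. The component of weight $w(\theta)$ is therefore nonzero.
\end{proof}

\begin{thebibliography}{HLTV}
\bibitem[BB]{BB} E. Becker, L. Br\"ocker, \emph{On the description of the reduced Witt ring}, J. Algebra 52 (1978).
\bibitem[Be]{Be} A. Beilinson, \emph{Residues and ad\`eles}, Funct. Anal. Appl. 14 (1980).
\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem[Bo]{Bo} I. Bonnard, \emph{Nash constructible functions}, Manuscripta Math. 112 (2003).
\bibitem[BT]{BT} R. Bott, L. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.
\bibitem[BHS]{BHS} R. Burklund, J. Hahn, A. Senger, \emph{Galois reconstruction of Artin--Tate $\RR$-motivic spectra}, arXiv:2010.10325.
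\bibitem[CC]{CC} D. Chataur, J. Cirici, \emph{Sheaves of E-infinity algebras and applications to algebraic varieties and singular spaces}, arXiv:1811.08642.
\bibitem[De]{Del} P. Deligne, \emph{Poids dans la cohomologie des vari\'et\'es alg\'ebriques}, Proc. ICM Vancouver, 1974.
\bibitem[GN]{GNA} F. Guill\'en, V. Navarro Aznar, \emph{Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses}, Publ. Math. IH\'ES 95 (2002).
\bibitem[HP]{HP} P. Haine, P. Pstragowski, \emph{Spectral weight filtrations}, arXiv:2309.15072.
\bibitem[HLTV]{HLTV} R. Hardt, P. Lambrechts, V. Turchin, I. Voli\'c, \emph{Real homotopy theory of semi-algebraic sets}, Algebr. Geom. Topol. 11 (2011).
\bibitem[Ku]{Ku} J. Kuijper, \emph{A descent principle for compactly supported extensions of functors}, arXiv:2204.08968.
\bibitem[KP]{KP} K. Kurdyka, A. Parusi\'nski, \emph{Arc-symmetric sets and arc-analytic mappings}, Panor. Synth\`eses 24 (2007).
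\bibitem[LP]{LP} T. Limoges, F. Priziac, \emph{Cohomology and products of real weight filtrations}, arXiv:1403.0706.
\bibitem[MP]{MP} C. McCrory, A. Parusi\'nski, \emph{The weight filtration for real algebraic varieties}, MSRI Publ. 58 (2011), arXiv:0807.4203.
\bibitem[Mi]{Mi} G. Mikhalkin, \emph{Blowup equivalence of smooth closed manifolds}, Topology 36 (1997).
\bibitem[Pr]{Pr} F. Priziac, \emph{Products of real equivariant weight filtrations}, arXiv:1708.05175.
\bibitem[Ru]{Ru} R. Ruimy, \emph{The weight filtration on real singular homology is motivic}, arXiv:2510.13379.
\bibitem[Sc]{Sch} C. Scheiderer, \emph{Quasi-augmented simplicial spaces, with an application to cohomological dimension}, J. Pure Appl. Algebra 81 (1992).
\bibitem[Se]{Se} J.-P. Serre, \emph{Cohomologie modulo 2 des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953).
\bibitem[Si]{Si} W. Singer, \emph{Steenrod squares in spectral sequences I, II}, Trans. Amer. Math. Soc. 175 (1973).
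\bibitem[Ta]{Ta} F. Tanania, \emph{Real isotropic motivic spectra}, arXiv:2511.22560.
\bibitem[To]{Tot} B. Totaro, \emph{Topology of singular algebraic varieties}, Proc. ICM Beijing, 2002.
\end{thebibliography}

\end{document}
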